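\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{An uncertainty principle for fractional revival in graphs}
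\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum walks that start at one vertex and are later supported on $s$ vertices, with no assumption on the amplitudes or on the rest of the transition matrix. We prove that such a revival forces a ratio condition on the eigenvalues. Consequently, for all $k$ and $s$, it occurs in only finitely many connected graphs of maximum valency $k$. Using Schanuel's conjecture, whose proof was recently announced, we also obtain a sharp uncertainty principle for arbitrary initial states and a decidable characterization of generalized fractional revival. The ratio condition and the finiteness theorem do not depend on that conjecture.
\end{abstract}

\section{Introduction}

An excitation placed at one site of a quantum spin network spreads through the network at once. To use the network for communication, or to entangle a few chosen qubits, one needs the excitation to gather on a small set of sites at some later time \cite{Bose,Christandl}. If the network is a graph $X$ with adjacency matrix $A$, then an excitation that starts at the vertex $a$ is in the state $U(t)e_a$ at time $t$, where
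\[
U(t)=e^{-\ii tA}.
\]
The basic question is how small the support of this vector can be when $t\neq0$.

A support of size one means periodicity or perfect state transfer. Godsil \cite{GodsilWhen} showed that the relevant eigenvalues then differ by integer multiples of a single square root. He deduced that only finitely many connected graphs of a given maximum valency have perfect state transfer. Coutinho \cite{Coutinho} showed that the number of edges must be at least cubic in the diameter. Chan et al.~\cite{Fundamentals} extended the eigenvalue condition to \emph{$K$-fractional revival}, where $U(\tau)$ is block diagonal with a block indexed by $K$. This includes fractional revival between two vertices.

These arguments rest on the fact that some state is periodic. As Example~2.3 of \cite{Fundamentals} points out, a walk can gather on a set without $U(\tau)$ being block diagonal. This is the \emph{generalized fractional revival} of \cite{QFR}, and it is also a case of the group state transfer of \cite{BrownMartinWright}. Already on three vertices it can occur in graphs with no apparent arithmetic structure, as we see in Example~\ref{Ex:Broom}. Godsil \cite{GodsilReal} proved a ratio condition when the final density matrix has algebraic entries. For arbitrary amplitudes we know of no earlier eigenvalue condition or finiteness theorem.

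In this paper we treat arbitrary amplitudes on any number $s$ of vertices. In Sections~\ref{Section:Quadrics} and~\ref{Section:Ratio}, we show that a revival splits the eigenvalue support of $a$ into at most $2^{s-1}$ classes that satisfy the ratio condition. This extends Godsil's finiteness theorem to every $s$. In Section~\ref{Section:Approx}, we show that in a large graph of bounded valency the probability outside any $s$ vertices is at least a negative power of the time.

In Section~\ref{Section:Uncertainty}, we use Schanuel's conjecture to find the sharp bound. Let $w$ be the difference between the largest and smallest eigenvalues of $A$, and let $\Theta_x$ be the eigenvalue support of a non-zero complex vector $x$. Then, for every $t\neq0$,
\begin{equation}
\label{Eqn:Main}
|\supp x|\cdot|\supp U(t)x|\ \geq\ \frac{|\Theta_x|}{\lfloor w\rfloor+1}.
\end{equation}
This has the form of the Donoho--Stark inequality for the discrete Fourier transform \cite{DonohoStark}, and it cannot be improved by a constant factor. It implies that, in a graph of bounded valency, the number of vertices occupied by a walk from a vertex is at least proportional to the diameter at \emph{every} non-zero time. In Section~\ref{Section:Char}, again using Schanuel's conjecture, we characterize generalized fractional revival and show that it is decidable.

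A proof of Schanuel's conjecture, with a Lean formalization, was announced in December 2026 \cite{Schanuel}. We have not examined that proof. Every statement that uses the conjecture is marked (S), and all other statements are independent of it.

The use of the Gelfond--Schneider theorem for quantum walks goes back to \cite{Adamczak}, and is credited in \cite{GodsilReal} to Jennifer Lin. The principle that Schanuel's conjecture turns common zeros of exponential sums into common factors is also known \cite{DMT,COW}, and Balani \cite{Balani} has applied it to uniform mixing on cycles. We add two ideas. The first is a partition of the eigenvalues, defined by quadrics, on whose classes the relative phases are forced to be algebraic. The second is to count incommensurable eigenvalues with a valuation.

\section{Preliminaries}

Throughout, $X$ is a finite connected graph with at least two vertices. We allow loops and integer weights, so $A$ is a symmetric integer matrix, and the Laplacian is included. We write
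\[
A=\sum_{r=0}^d\theta_rE_r,\qquad U(t)=\sum_{r=0}^de^{-\ii t\theta_r}E_r,
\]
with $\theta_0>\cdots>\theta_d$, and we set
\[
W=\lfloor\theta_0-\theta_d\rfloor+1.
\]
A simple graph of maximum valency $k$ has $W\leq2k+1$. The \textsl{eigenvalue support} of a vector $x$ is $\Theta_x=\{\theta_r:E_rx\neq0\}$, and we write $\Theta_a$ when $x=e_a$.

\begin{definition}
Let $a\in V(X)$ and $\emptyset\neq K\subseteq V(X)$. We say $X$ has \textsl{generalized fractional revival} from $a$ to $K$ at the real time $\tau\neq0$ if $\supp U(\tau)e_a\subseteq K$.
\end{definition}

Unlike \cite{QFR}, we do not require that $a\in K$ or that the support be all of $K$.

Let $\Qb\subset\C$ be the field of algebraic numbers, and let $G$ be its automorphism group. Each $\sigma\in G$ permutes the eigenvalues of $A$. Since $E_r=\prod_{h\neq r}(A-\theta_hI)/(\theta_r-\theta_h)$, the matrix $E_r$ has real algebraic entries and $\sigma(E_r)$ is the idempotent of $\sigma(\theta_r)$. In particular, $G$ permutes $\Theta_a$.

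Suppose $X$ is simple, and let $\ecc(a)$ be the eccentricity of $a$. For $j\leq\ecc(a)$, the vector $A^je_a$ is positive at distance $j$ from $a$ and zero at greater distances. These vectors are therefore linearly independent. They lie in the span of the $E_re_a$, which gives the standard bound
\begin{equation}
\label{Eqn:Ecc}
\ecc(a)+1\leq|\Theta_a|.
\end{equation}

Following \cite{Fundamentals}, we say that a partition of a set of eigenvalues satisfies the \textsl{ratio condition} if any two non-zero differences, each taken within a class, have a rational ratio. The next lemma adapts arguments from \cite{GodsilWhen,Coutinho}.

\begin{lemma}
\label{Lem:Count}
Suppose a set of $N$ eigenvalues of $A$ has a partition into at most $m$ classes that satisfies the ratio condition. Then
\[
N\leq mW\qquad\text{and}\qquad \tr A^2\geq\frac1{12}\Big(\frac{N^3}{m^2}-N\Big).
\]
\end{lemma}
\begin{proof}
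Both claims are trivial if all classes are singletons. Otherwise, the differences within classes generate a cyclic group $\Z\delta$, where $\delta$ is a non-zero algebraic integer. Choose $\sigma\in G$ with $|\sigma(\delta)|\geq1$. Then $\sigma$ maps each class to a set of eigenvalues with gaps at least $1$, and these images are disjoint. If such a set has size $n_j$, then $n_j\leq W$ and its squares sum to at least $(n_j^3-n_j)/12$. Finally, $\sum_jn_j^3\geq N^3/m^2$ by convexity.
\end{proof}

\begin{lemma}
\label{Lem:Quadratic}
Let $\delta$ be a non-zero real algebraic integer with $\sigma(\delta)\in\Q\delta$ for all $\sigma\in G$. Then $\delta\in\Z\sqrt\Delta$ for a square-free positive integer $\Delta$.
\end{lemma}
\begin{proof}
The orbit of $\delta$ is finite, so $\sigma(\delta)=\pm\delta$ for each $\sigma$. Hence $\delta^2$ is rational, and so it is a positive integer.
\end{proof}

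We use the Gelfond--Schneider theorem \cite{Baker} in the following form.

\begin{theorem}
\label{Thm:GS}
Let $L_1$ and $L_2$ be non-zero complex numbers. If $e^{L_1}$, $e^{L_2}$ and $L_2/L_1$ are all algebraic, then $L_2/L_1$ is rational.
\end{theorem}

\section{The quadric partition}
\label{Section:Quadrics}

In this section, we construct a partition of $\Theta_a$ that plays the role of the minimum commuting partition in \cite{Fundamentals}. Fix a vertex $a$ and a set $K$ of size $s$.

Let $\TT$ be the torus of all vectors $\lambda=(\lambda_r)$, indexed by the $\theta_r\in\Theta_a$, with $|\lambda_r|=1$. Define
\[
Y=\Big\{\lambda\in\TT:\ \supp\Big(\sum_r\lambda_rE_re_a\Big)\subseteq K\Big\}.
\]
Generalized fractional revival occurs at $\tau\neq0$ exactly when $(e^{-\ii\tau\theta_r})\in Y$. We assume in this section that $Y\neq\emptyset$.

For $\theta_r\in\Theta_a$, let $p_r$ be the restriction of $E_re_a/(E_r)_{a,a}$ to $K$. Its entries are real algebraic numbers. Let $\lambda\in Y$, let $y=\sum_r\lambda_rE_re_a$, and let $c$ be the restriction of $y$ to $K$. Since $e_a^TE_ry=\lambda_r(E_r)_{a,a}$, we have
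\begin{equation}
\label{Eqn:Quadric}
\lambda_r=c^Tp_r\qquad\text{and}\qquad(c^Tp_r)(\overline c^{\,T}p_r)=1.
\end{equation}
In particular $p_r\neq0$, so it determines a point $[p_r]$ of the projective space $\PP^{s-1}$ over $\Qb$.

\begin{definition}
Let $Z_{a,K}\subseteq\PP^{s-1}$ be the common zero set of all quadratic forms over $\Qb$ that vanish at every $p_r$. The \textsl{quadric partition} $P_{a,K}$ is the finest partition of $\Theta_a$ in which $\theta_r$ and $\theta_h$ share a class whenever $[p_r]$ and $[p_h]$ lie on a common irreducible component of $Z_{a,K}$.
\end{definition}

\begin{lemma}
\label{Lem:Bezout}
The partition $P_{a,K}$ has at most $2^{s-1}$ classes, and $G$ permutes them.
\end{lemma}
\begin{proof}
Give an irreducible projective variety $Z$ the weight $2^{\dim Z}\deg Z$. Suppose a quadric does not contain $Z$. If $Z$ is a point, then the intersection is empty. Otherwise, by B\'ezout's theorem \cite[Theorem I.7.7]{Hartshorne}, the components of the intersection have dimension $\dim Z-1$ and total degree at most $2\deg Z$. In both cases their total weight is at most the weight of $Z$.

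Start from $\PP^{s-1}$, which has weight $2^{s-1}$, and intersect in turn with finitely many quadrics that define $Z_{a,K}$. This writes $Z_{a,K}$ as a union of irreducible varieties of total weight at most $2^{s-1}$. So $Z_{a,K}$ has at most $2^{s-1}$ components. Every $[p_r]$ lies on one of them, and points from different classes never lie on the same one. This proves the bound.

If $\sigma(\theta_r)=\theta_h$, then $\sigma(p_r)=p_h$. Hence $G$ preserves $Z_{a,K}$, permutes its components, and permutes the classes.
\end{proof}

We need the units theorem of Rosenlicht and Sweedler \cite{Sweedler}; see also \cite{Jaffe}.

\begin{theorem}
\label{Thm:Units}
Let $F_1$ and $F_2$ be fields containing an algebraically closed field $F_0$. Every unit of the ring $F_1\otimes_{F_0}F_2$ has the form $f_1\otimes f_2$.
\end{theorem}

\begin{proposition}
\label{Prop:Algebraic}
Let $\lambda\in Y$. If $\theta_r$ and $\theta_h$ belong to the same class of $P_{a,K}$, then $\lambda_r/\lambda_h$ is algebraic.
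\end{proposition}
\begin{proof}
It suffices to treat the case where $[p_r]$ and $[p_h]$ lie on one component $Z$. Let $S=\Qb[z_b:b\in K]/I(Z)$ be its homogeneous coordinate ring. This is a domain, and we let $F$ be its field of fractions. All tensor products below are over $\Qb$.

Take $c$ as in Equation~(\ref{Eqn:Quadric}), and set $\ell=c^Tz$ and $\ell'=\overline c^{\,T}z$. Write
\[
\ell\ell'=q_0+\beta_1q_1+\cdots+\beta_mq_m,
\]
where $1,\beta_1,\ldots,\beta_m\in\C$ are linearly independent over $\Qb$ and each $q_j$ is a quadratic form over $\Qb$. The left side equals $1$ at every $p_i$, and $p_i$ is algebraic. Therefore $q_0(p_i)=1$, and $q_j(p_i)=0$ for all $i$ and all $j\geq1$. It follows that $q_1,\ldots,q_m$ vanish on $Z_{a,K}$, while $q_0$ does not vanish identically on $Z$.

Thus $\ell\ell'=1\otimes q_0$ in $\C\otimes F$, and this element is invertible. By Theorem~\ref{Thm:Units}, $\ell=\zeta\otimes f$ for some non-zero $\zeta\in\C$ and $f\in F$. Choose a $\Qb$-linear map $\varphi:\C\to\Qb$ with $\varphi(\zeta)=1$. Applying $\varphi\otimes\mathrm{id}$ shows that $f$ is the image of the linear form $\ell_0=\sum_b\varphi(c_b)z_b$, which has algebraic coefficients. Hence $\ell=\zeta\ell_0$ in the subring $\C\otimes S$. Evaluating at $p_r$ and $p_h$ gives
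\[
\frac{\lambda_r}{\lambda_h}=\frac{\ell(p_r)}{\ell(p_h)}=\frac{\ell_0(p_r)}{\ell_0(p_h)}\in\Qb.\qedhere
\]
\end{proof}

\section{Ratio condition and finiteness}
\label{Section:Ratio}

We now apply the quadric partition to generalized fractional revival.

\begin{theorem}
\label{Thm:Ratio}
Suppose $X$ has generalized fractional revival from $a$ to a set $K$ of size $s$. Then the following hold.
\begin{enumerate}[i.]
\item There is a square-free positive integer $\Delta$ such that any two eigenvalues in the same class of $P_{a,K}$ differ by an integer multiple of $\sqrt\Delta$.
\item $|\Theta_a|\leq2^{s-1}W$.
\item Every eigenvalue in $\Theta_a$ has degree at most $2^s$ over $\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\tau$ be the revival time, and let $\delta_1$ and $\delta_2$ be non-zero differences within classes. By Proposition~\ref{Prop:Algebraic}, both $e^{-\ii\tau\delta_1}$ and $e^{-\ii\tau\delta_2}$ are algebraic. Theorem~\ref{Thm:GS} gives $\delta_2/\delta_1\in\Q$, so $P_{a,K}$ satisfies the ratio condition. By Lemma~\ref{Lem:Bezout}, each conjugate of $\delta_1$ is again a difference within a class. Lemma~\ref{Lem:Quadratic} now applies to $\delta_1$, and the ratio condition shows that $\Delta$ does not depend on $\delta_1$. If all classes are singletons, take $\Delta=1$. This proves (i), and (ii) follows from Lemmas~\ref{Lem:Count} and~\ref{Lem:Bezout}.

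The elements of $G$ that fix $\sqrt\Delta$ and map a class $C$ to itself form a subgroup of index at most $2\cdot2^{s-1}$. By (i), each of them acts on the finite set $C$ as a translation, and so fixes it pointwise. This proves (iii).
\end{proof}

\begin{corollary}
\label{Cor:Finite}
For all $k$ and $s$, only finitely many connected simple graphs of maximum valency at most $k$ have generalized fractional revival to a set of at most $s$ vertices.
\end{corollary}
\begin{proof}
By Inequality~(\ref{Eqn:Ecc}) and Theorem~\ref{Thm:Ratio}, $\ecc(a)<2^{s-1}(2k+1)$. This bounds the number of vertices.
\end{proof}

Integrality is needed in Theorem~\ref{Thm:Ratio}. The weighted paths of \cite{Christandl} have perfect state transfer at every length, and they can be rescaled so that $\|A\|\leq1$. The next example shows that the theorem goes beyond $K$-fractional revival, and that $2^{s-1}$ classes can be needed when $s=3$.

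\begin{example}
\label{Ex:Broom}
Let $m$ be a positive integer that is not a square. Attach $m$ leaves to the vertex $3$ of the path $1,2,3$, and let $K=\{1,2,3\}$. For $m=2$, this is the graph in Example~6.3 of \cite{Fundamentals}. The set $\Theta_1$ consists of the roots $\pm\alpha,\pm\beta$ of $x^4-(m+2)x^2+m$, where $\alpha>\beta>0$. For each new leaf $b$,
\[
U(t)_{b,1}=\frac{-\ii}{\alpha^2-\beta^2}\Big(\frac{\sin\alpha t}{\alpha}-\frac{\sin\beta t}{\beta}\Big).
\]
The expression in parentheses is negative at $\pi/(2\beta)$ and positive at $3\pi/(2\beta)$. So there is generalized fractional revival from $1$ to $K$. The squares of the non-zero differences in $\Theta_1$ are
\[
2\big(m+2\pm\sqrt{m^2+4}\big)\qquad\text{and}\qquad m+2\pm2\sqrt m.
\]
All are irrational. By Theorem~\ref{Thm:Ratio}, the partition $P_{1,K}$ has four classes and the vertex $1$ is not periodic.

There is no $K$-fractional revival. Indeed, if $U(\tau)$ preserved the vectors supported on $K$, then $y=U(\tau)e_1$, $Ay$ and $A^2y$ would all be supported on $K$. This forces $y_3=y_2=0$, so the vertex $1$ would be periodic.
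\end{example}

\section{Approximate revival}
\label{Section:Approx}

A quantum walk on a finite graph returns arbitrarily close to its initial state, so approximate revival cannot be excluded. In this section, we show that it is slow. We use two classical estimates.
\begin{itemize}
\item (\L ojasiewicz \cite[Corollary 2.6.7]{BCR}.) Let $f$ and $g$ be continuous semialgebraic functions on a compact semialgebraic set. If $g$ vanishes wherever $f$ does, then $|g|^\kappa\leq c|f|$ for some $\kappa,c>0$.
\item (Baker \cite[Theorem 3.1]{Baker}.) Fix logarithms of non-zero algebraic numbers $\alpha_1,\ldots,\alpha_m$, and fix $D$. There is a constant $c$ such that, for all algebraic $\beta_j$ of degree at most $D$ and height at most $B$, where $B\geq2$, the number $\Lambda=\sum_j\beta_j\log\alpha_j$ is zero or satisfies $|\Lambda|>B^{-c}$.
\end{itemize}

\begin{theorem}
\label{Thm:Approx}
Suppose $|\Theta_a|>2^{s-1}W$. Then there is a constant $C$, depending on $X$, such that for every set $K$ of at most $s$ vertices and every $t\geq2$,
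\[
\sum_{b\notin K}|U(t)_{b,a}|^2\geq t^{-C}.
\]
\end{theorem}
\begin{proof}
There are finitely many choices of $K$, so we fix one. For $\lambda\in\TT$, let $f(\lambda)$ be the squared norm of the part of $\sum_r\lambda_rE_re_a$ outside $K$. Then $Y=f^{-1}(0)$. We must bound $f(\lambda(t))$ from below, where $\lambda(t)=(e^{-\ii t\theta_r})$. This function of $t$ is continuous, and it is positive for $t\neq0$ by Theorem~\ref{Thm:Ratio}. So we need only consider large $t$. If $Y=\emptyset$, then $f$ has a positive minimum and we are done.

Suppose $Y\neq\emptyset$. By Lemmas~\ref{Lem:Count} and~\ref{Lem:Bezout}, $P_{a,K}$ does not satisfy the ratio condition. Choose non-zero differences $\delta_1$ and $\delta_2$ within classes whose ratio is irrational. If $\delta_j=\theta_r-\theta_h$, where $\theta_r$ and $\theta_h$ share a class, let $\chi_j(\lambda)=\lambda_r/\lambda_h$. The set $\chi_j(Y)$ is semialgebraic. By Proposition~\ref{Prop:Algebraic} it consists of algebraic numbers, so it is countable and hence finite.

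Let $\eta$ be the distance from $\lambda(t)$ to $Y$. Since $\chi_j(\lambda(t))=e^{-\ii t\delta_j}$, there are $\alpha_j\in\chi_j(Y)$ and integers $k_j=O(t)$ such that
\[
L_j:=\log\alpha_j+2\pi\ii k_j=-\ii t\delta_j+O(\eta),\qquad j=1,2.
\]
Here we use principal logarithms. For large $t$, both $L_1$ and $L_2$ are non-zero. Let
\[
\Lambda=\delta_2L_1-\delta_1L_2=\delta_2\log\alpha_1-\delta_1\log\alpha_2+2(k_1\delta_2-k_2\delta_1)\log(-1).
\]
Then $\Lambda=O(\eta)$, and $\Lambda\neq0$ by Theorem~\ref{Thm:GS}. The three coefficients have bounded degree and height $t^{O(1)}$, and there are finitely many pairs $(\alpha_1,\alpha_2)$. Baker's theorem gives $\eta\geq t^{-O(1)}$. The \L ojasiewicz inequality, applied to $f$ and the distance to $Y$, completes the proof.
\end{proof}

When $a\in K$, a power of $t$ is the right kind of bound. By Dirichlet's approximation theorem, the sum is $O(t^{-2/|\Theta_a|})$ along an unbounded sequence of times.

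\section{Relations among the phases}
\label{Section:Relations}

For the rest of the paper we use Schanuel's conjecture:
\begin{quote}
(S)\quad If $x_1,\ldots,x_\nu\in\C$ are linearly independent over $\Q$, then the field $\Q(x_1,\ldots,x_\nu,e^{x_1},\ldots,e^{x_\nu})$ has transcendence degree at least $\nu$.
\end{quote}

Let $\Gamma\subset\R$ be the additive group generated by the eigenvalues of $A$. It is free abelian of some rank $\nu\geq1$. Its group ring $R=\Qb[\Gamma]$ is a ring of Laurent polynomials in $\nu$ variables, so it has unique factorization, and its units are the monomials. For $f=\sum_\gamma c_\gamma z^\gamma\in R$, we write
\[
f(t)=\sum_\gamma c_\gamma e^{-\ii t\gamma}.
\]
The \textsl{Newton polytope} of a non-zero $f$ is the convex hull of $\{\gamma:c_\gamma\neq0\}$ in $\Gamma\otimes\R\cong\R^\nu$. The Newton polytope of a product is the Minkowski sum of those of the factors. Let
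\[
I_\tau=\{f\in R:f(\tau)=0\}.
\]
The following consequence of (S) is known; compare \cite{DMT,COW,Balani}.

\begin{lemma}[S]
\label{Lem:Principal}
If $\tau\neq0$, then $I_\tau$ is zero or is generated by an irreducible element of $R$.
\end{lemma}
\begin{proof}
Let $\gamma_1,\ldots,\gamma_\nu$ be a basis of $\Gamma$, and let $u_j=e^{-\ii\tau\gamma_j}$. The $\gamma_j$ are algebraic, so (S) says that $\Qb(\tau,u_1,\ldots,u_\nu)$ has transcendence degree at least $\nu$. Hence the domain $R/I_\tau$ has dimension at least $\nu-1$, and the prime ideal $I_\tau$ has height at most one. In a unique factorization domain such an ideal is principal.
\end{proof}

\begin{definition}
A primitive element $\delta\in\Gamma$ is a \textsl{direction at time $\tau$} if either $I_\tau=0$, or $I_\tau=(h)$ and $\delta$ is parallel to an edge of the Newton polytope of $h$.
\end{definition}

An irreducible $h$ is not a monomial, so there is a direction at every time $\tau\neq0$. The next lemma is a version of Kapranov's theorem from tropical geometry \cite{MaclaganSturmfels}.

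\begin{lemma}[S]
\label{Lem:Valuation}
Let $\delta$ be a direction at time $\tau\neq0$. There is a valuation $v:\C^*\to\R$, vanishing on $\Qb^*$, such that for $\gamma\in\Gamma$,
\[
v(e^{-\ii\tau\gamma})=0\quad\text{if and only if}\quad\gamma\in\Z\delta.
\]
\end{lemma}
\begin{proof}
A real valuation extends to any larger field, so it suffices to define $v$ on the field generated by $\Qb$ and the $e^{-\ii\tau\gamma}$. Let $\omega:\Gamma\to\R$ be a homomorphism with kernel $\Z\delta$. If $I_\tau=0$, then
\begin{equation}
\label{Eqn:Gauss}
v\Big(\sum_\gamma c_\gamma e^{-\ii\tau\gamma}\Big)=\min\{\omega(\gamma):c_\gamma\neq0\}
\end{equation}
defines a valuation with the required property.

Suppose $I_\tau=(h)$, and fix an edge of the Newton polytope parallel to $\delta$. Among the linear functionals that vanish on $\delta$, those whose minimum on the polytope is attained exactly on this edge form a non-empty open set. Those that also vanish at some element of $\Gamma\setminus\Z\delta$ lie in countably many proper subspaces. We may therefore choose $\omega$ so that its minimum is attained exactly on the edge.

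Extend $\delta$ to a basis $\gamma_1=\delta,\gamma_2,\ldots,\gamma_\nu$ of $\Gamma$, and let $u_j=e^{-\ii\tau\gamma_j}$ and $T=z^\delta$. Every non-zero multiple of $h$ involves at least two different powers of $T$. Hence $u_2,\ldots,u_\nu$ are algebraically independent, and Equation~(\ref{Eqn:Gauss}) defines $v$ on $F=\Qb(u_2,\ldots,u_\nu)$.

After multiplying $h$ by a monomial and substituting $u_j$ for $z^{\gamma_j}$ when $j\geq2$, we obtain a polynomial $\sum_{j=0}^mh_jT^j\in F[T]$ with $m\geq1$ and $h_0h_m\neq0$. It is irreducible by Gauss's lemma, and $u_1$ is a root. By the choice of $\omega$, the least value of $v(h_j)$ is attained for at least two indices $j$. So its Newton polygon has a horizontal side, and it has a root $u$ of valuation $0$ in an algebraic closure of $F$. The isomorphism $F(u)\cong F(u_1)$ extends $v$ to $F(u_1)$ with $v(u_1)=0$. Now $v(e^{-\ii\tau\gamma})=\omega(\gamma)$ for all $\gamma\in\Gamma$.
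\end{proof}

\section{The uncertainty principle}
\label{Section:Uncertainty}

In this section, the initial state is any non-zero complex vector $x$. Let $\rk(x)$ be the dimension over $\Qb$ of the span of its entries. This is at most the number of distinct non-zero entries, and so at most $|\supp x|$. Hence the next theorem implies Inequality~(\ref{Eqn:Main}).

\begin{theorem}[S]
\label{Thm:Uncertainty}
Let $\tau\neq0$ and $y=U(\tau)x$. For each direction $\delta$ at time $\tau$, the set $\Theta_x$ meets at most $\rk(x)\rk(y)$ cosets of $\Z\delta$. In particular,
\[
\rk(x)\rk(y)\geq\frac{|\Theta_x|}{W}.
\]
\end{theorem}
\begin{proof}
Let $M_x$ and $M_y$ be the spans over $\Qb$ of the entries of $x$ and $y$, and take $v$ from Lemma~\ref{Lem:Valuation}. Numbers with distinct valuations are linearly independent over $\Qb$. So $v$ takes at most $\rk(x)$ values on $M_x\setminus\{0\}$, and at most $\rk(y)$ values on $M_y\setminus\{0\}$.

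Given $\theta_r\in\Theta_x$, choose a vertex $b$ with $(E_rx)_b\neq0$. Since $E_r$ has algebraic entries, $(E_rx)_b\in M_x$ and $(E_ry)_b\in M_y$. From $E_ry=e^{-\ii\tau\theta_r}E_rx$ we get
\[
v(e^{-\ii\tau\theta_r})=v\big((E_ry)_b\big)-v\big((E_rx)_b\big).
\]
The left side therefore takes at most $\rk(x)\rk(y)$ values as $\theta_r$ ranges over $\Theta_x$. Two eigenvalues give the same value exactly when they lie in the same coset of $\Z\delta$. The partition into cosets satisfies the ratio condition, so the last claim follows from Lemma~\ref{Lem:Count}.
\end{proof}

\begin{corollary}[S]
Let $X$ be a connected simple graph of maximum valency $k$, and let $D=\ecc(a)+1$. If $U(\tau)e_a$ has at most $s$ distinct non-zero entries for some $\tau\neq0$, then
\[
s\geq\frac{D}{2k+1}\qquad\text{and}\qquad|E(X)|\geq\frac1{24}\Big(\frac{D^3}{s^2}-D\Big).
\]
\end{corollary}
\begin{proof}
By Inequality~(\ref{Eqn:Ecc}), we can choose $D$ elements of $\Theta_a$. They meet at most $s$ cosets of $\Z\delta$. Apply Lemma~\ref{Lem:Count}, using $\tr A^2=2|E(X)|$.
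\end{proof}

For instance, the path $P_n$ has $W\leq4$, and each end vertex has all $n$ eigenvalues in its support. By Theorem~\ref{Thm:Uncertainty}, a walk from an end of $P_n$ occupies at least $n/4$ vertices at every non-zero time. We now show that Inequality~(\ref{Eqn:Main}) is asymptotically sharp.

\begin{example}
\label{Ex:Sharp}
Let $p,q\geq7$ be distinct primes. The eigenvalues of $P_{p-1}$ are $\pm\eta_j$, where $\eta_j=2\cos(2\pi j/p)$ for $1\leq j\leq(p-1)/2$. The $\eta_j$ are linearly independent over $\Q$, there are at least three of them, and their sum is $-1$. Hence no two distinct eigenvalues have a rational difference. The $p$-th and $q$-th cyclotomic fields meet in $\Q$, so the $(p-1)(q-1)$ sums of an eigenvalue of $P_{p-1}$ and one of $P_{q-1}$ are distinct modulo $\Q$.

Let $H$ be the Cartesian product of $K_3$ and the $m$-cube. It has $2m+2$ distinct eigenvalues, all integers between $-m-1$ and $m+2$. They all lie in the support of each vertex $c$, and $U_H(2\pi)=I$. In the graph $X=P_{p-1}\cart P_{q-1}\cart H$, take
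\[
x=U_{P_{p-1}}(-2\pi)e_1\otimes e_1\otimes e_c,
\quad\text{so that}\quad
U(2\pi)x=e_1\otimes U_{P_{q-1}}(2\pi)e_1\otimes e_c.
\]
Then $W\leq2m+11$ and $|\Theta_x|=(p-1)(q-1)(2m+2)$. Therefore
\[
|\supp x|\cdot|\supp U(2\pi)x|\leq(p-1)(q-1)\leq\frac{2m+11}{2m+2}\cdot\frac{|\Theta_x|}{W},
\]
and the first factor on the right tends to $1$. Omitting $P_{p-1}$ gives the same conclusion for a walk that starts at a vertex.
\end{example}

\section{Characterization of generalized fractional revival}
\label{Section:Char}

We now determine when generalized fractional revival occurs. For each vertex $b$, let
\[
f_b=\sum_r(E_r)_{b,a}\,z^{\theta_r}\in R,
\]
so that $f_b(t)=U(t)_{b,a}$. If $f_b=0$ for all $b\notin K$, then the walk never leaves $K$. We exclude this trivial case, and let $g_{a,K}$ be a greatest common divisor in $R$ of the $f_b$ with $b\notin K$.

For $h=\sum c_\gamma z^\gamma$, let $h^*=\sum\overline{c_\gamma}z^{-\gamma}$. Then $h^*(t)=\overline{h(t)}$ for real $t$. If $h\neq0$ and $h^*=cz^\mu h$ for some $c\in\Qb$ and $\mu\in\Gamma$, then $|c|=1$ and the function
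\[
\phi_h(t)=c^{1/2}e^{-\ii t\mu/2}h(t)
\]
is real. We say $h$ is \textsl{oscillating} if such $c$ and $\mu$ exist and $\phi_h$ takes both signs on $\R$.

\begin{theorem}[S]
\label{Thm:Char}
The times of generalized fractional revival from $a$ to $K$ are the non-zero real roots of $g_{a,K}(t)$. The following statements are equivalent.
\begin{enumerate}[i.]
\item There is generalized fractional revival from $a$ to $K$.
\item Some irreducible factor of $g_{a,K}$ is oscillating.
\item Every sufficiently long interval contains a time of generalized fractional revival from $a$ to $K$.
\end{enumerate}
Moreover, there is an algorithm that decides these statements given $X$, $a$ and $K$.
\end{theorem}
\begin{proof}
A root of $g_{a,K}(t)$ is a root of $f_b(t)$ for every $b\notin K$. Conversely, let $\tau$ be a revival time. Then $I_\tau$ contains all these $f_b$, so $I_\tau=(h)$ for an irreducible $h$ by Lemma~\ref{Lem:Principal}. Hence $h$ divides $g_{a,K}$, and $g_{a,K}(\tau)=0$.

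We show that this $h$ is oscillating. The element $h^*$ is irreducible and lies in $I_\tau$, so $h^*=cz^\mu h$. The derivative of $h(t)$ is represented by $h'=\sum(-\ii\gamma)c_\gamma z^\gamma\in R$, whose Newton polytope is contained in that of $h$. If $h$ divided $h'$, then $h'$ would be a constant multiple of $h$. This is impossible, since $h$ has at least two distinct exponents. Thus $h'(\tau)\neq0$, and $\phi_h$ changes sign at $\tau$. So (i) implies (ii).

An almost periodic function that takes both signs does so on every sufficiently long interval. Hence (ii) implies (iii), and clearly (iii) implies (i).

To decide (ii), compute a splitting field of $A$, a basis of $\Gamma$, and the irreducible factors of $g_{a,K}$ over $\Qb$. For each factor $h$, compare coefficients to test whether $h^*=cz^\mu h$. If so, then $c^{1/2}z^{\mu/2}h$ is a real-valued Laurent polynomial, with algebraic coefficients, on the torus of characters of $\frac12\Gamma$. By Kronecker's theorem, the characters $\gamma\mapsto e^{-\ii t\gamma}$ are dense in this torus. So $h$ is oscillating exactly when this polynomial takes both signs on the torus, which is decidable by Tarski's theorem.
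\end{proof}

For graphs with a large Galois group, no amplitude ever vanishes.

\begin{corollary}[S]
Let $X$ be a connected simple graph. If $|\Theta_a|\geq3$ and $G$ acts $2$-transitively on $\Theta_a$, then $U(t)e_a$ has no zero entry for any real $t\neq0$.
\end{corollary}
\begin{proof}
By $2$-transitivity, the rational vectors $(q_r)$ indexed by $\Theta_a$ with sum zero form an irreducible $G$-module. Those with $\sum_rq_r\theta_r=0$ form a proper submodule, which must be zero. So $\Theta_a$ is affinely independent over $\Q$. Each $f_b$ is non-zero because $X$ is connected and simple. Its coefficients on $\Theta_a$ are conjugate, so they are all non-zero. Hence its Newton polytope is a simplex of dimension at least two. Every Minkowski summand of a simplex, other than a point, is a homothetic copy of it. An oscillating factor would have a centrally symmetric Newton polytope, so there is none. Apply Theorem~\ref{Thm:Char} with $K=V(X)\setminus\{b\}$.
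\end{proof}

When $K$ is small compared with the eigenvalue support, the characterization takes a form parallel to Theorem~5.1 of \cite{Fundamentals}. Each class of eigenvalues revives on its own.

\begin{theorem}[S]
\label{Thm:Large}
Let $|K|=s$ and suppose $|\Theta_a|>s^2$. There is generalized fractional revival from $a$ to $K$ at time $\tau\neq0$ if and only if there is a square-free positive integer $\Delta$ for which the following hold.
\begin{enumerate}[i.]
\item The number $\xi=e^{-\ii\tau\sqrt\Delta}$ is algebraic.
\item The set $\Theta_a$ has at most $s$ classes modulo $\Z\sqrt\Delta$.
\item For each such class $C$, the vector
\[
\sum_{\theta_r\in C}\xi^{(\theta_r-\min C)/\sqrt\Delta}\,E_re_a
\]
is supported on $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
The vector $U(\tau)e_a$ is a linear combination of the vectors in (iii), so the conditions are sufficient.

Suppose revival occurs at $\tau$. By Equation~(\ref{Eqn:Quadric}), the numbers $e^{-\ii\tau\theta_r}$ with $\theta_r\in\Theta_a$ span a space of dimension at most $s$ over $\Qb$. There are more than $s$ of these eigenvalues, so $I_\tau\neq0$. Write $I_\tau=(h)$.

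By Theorem~\ref{Thm:Uncertainty}, $\Theta_a$ meets at most $s$ cosets of $\Z\delta$ for every direction $\delta$. Since $G$ permutes $\Theta_a$, the same holds for every conjugate of a direction. If two of these directions or conjugates had an irrational ratio, then a coset for one would meet a coset for the other in at most one point. This would give $|\Theta_a|\leq s^2$. So all the ratios are rational. By Lemma~\ref{Lem:Quadratic}, $\delta\in\Z\sqrt\Delta$ for some $\Delta$, and (ii) follows.

We have also shown that all edges of the Newton polytope of $h$ are parallel, so the polytope is a segment. As $h$ is irreducible over $\Qb$, we may take $h=z^\delta-\xi_0$ with $\xi_0\in\Qb$. Then $\xi_0$ is a non-zero integer power of $\xi$, which proves (i).

Finally, let $b\notin K$, so that $h$ divides $f_b$. Multiplication by $h$ preserves exponents modulo $\Z\sqrt\Delta$. Hence $h$ divides the part of $f_b$ with exponents in any one class $C$, and this part vanishes at $\tau$. This proves (iii).
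\end{proof}

The hypothesis on $|\Theta_a|$ cannot be dropped. In Example~\ref{Ex:Broom}, we have $s=3$, and $\Theta_1$ has four classes modulo $\Z\sqrt\Delta$ for every $\Delta$.

\end{document}
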